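\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\Mbar}{\overline{\mathscr M}}

\begin{document}

\title[Uniformization of generic $p$-adic curves]{A short proof of the uniformization of generic $p$-adic curves via Higgs-de Rham flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lan, Sheng, Yang and Zuo proved that a generic hyperbolic curve in odd characteristic $p$ has a lifting to the Witt vectors on which a given rank two Higgs bundle with maximal Higgs field lifts to a two-periodic one. We give a short proof, which also shows that the period can be taken to be one. The problem is reduced to the equation $\Car(s^{p-2})=s$ for a differential $s$ of weight $(p-1)/2$, where $\Car$ is the Cartier operator. This is a square polynomial system, and its Jacobian is invertible exactly when the ordinariness condition needed for lifting holds. The Deuring polynomial and the implicit function theorem then solve it on a generic curve.
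\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deninger--Werner \cite{DW} and Faltings \cite{Fa2} began the study of the representations attached to vector bundles and Higgs bundles on $p$-adic curves. A natural test for such a theory is the Higgs bundle from which Hitchin \cite{Hi} and Simpson \cite{Si} recover the uniformization of a hyperbolic Riemann surface. On a smooth projective curve $X$ with a divisor $D$ of marked points, put $\omega=\Omega^1_X(\log D)$. A \emph{square root} of $\omega$ is a line bundle $L$ with an identification $L^2=\omega$. It defines the graded Higgs bundle \emph{with maximal Higgs field}
\begin{equation}\label{higgs}
E=L\oplus L^{-1},\qquad \theta:L\xrightarrow{\ \sim\ }L^{-1}\otimes\omega,\qquad \theta(L^{-1})=0 .
\end{equation}

Fix an odd prime $p$, and write $k=\overline{\mathbb F}_p$, $W=W(k)$ and $W_n=W/p^n$. A Higgs-de Rham flow \cite{LSZ2} on a pointed curve $X_n/W_n$ alternates two operations. The inverse Cartier transform $C_n^{-1}$, due to Ogus--Vologodsky \cite{OV} for $n=1$, turns a graded Higgs bundle into a flat bundle. It depends on a lifting $X_{n+1}$ of $X_n$ and, when $n\geq2$, on the flow already given modulo $p^{n-1}$. Grading by a Hodge filtration then gives a new Higgs bundle. The flow is periodic if it returns to its starting point. We prove the following.

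\begin{theorem}\label{main}
Let $2g-2+r>0$ with $r$ even. There is a dense open substack of $\mathscr M_{g,r}$ with the following property. For every $k$-point $(X_1,D_1)$ of it and every Higgs bundle $(E_1,\theta_1)$ of the form \eqref{higgs} on $X_1$, there are a tower of log smooth liftings
\[
(X_1,D_1)\hookrightarrow(X_2,D_2)\hookrightarrow\cdots,\qquad (X_n,D_n)\text{ over }W_n,
\]
and, for each $n\geq1$, a Higgs bundle $(E_n,\theta_n)$ of the form \eqref{higgs} on $X_n$, a Hodge filtration $Fil_n$ on its inverse Cartier transform with respect to $X_n\subset X_{n+1}$, and an isomorphism of graded Higgs bundles
\[
\phi_n:\ Gr_{Fil_n}\,C_n^{-1}(E_n,\theta_n)\xrightarrow{\ \sim\ }(E_n,\theta_n).
\]
For $n\geq2$, the data $(E_n,\theta_n,Fil_n,\phi_n)$ reduce modulo $p^{n-1}$ to $(E_{n-1},\theta_{n-1},Fil_{n-1},\phi_{n-1})$.
\end{theorem}

The main theorem of Lan--Sheng--Yang--Zuo \cite[Theorem 1.2]{LSYZ} is this statement with the target of $\phi_n$ twisted by compatible line bundles $\mathscr L_n$ satisfying $\mathscr L_n^2\cong\sO$, so that the flow returns after two steps. It follows from Theorem \ref{main} with $\mathscr L_n=\sO$, and its tower of two-periodic flows is obtained by running our flows twice.

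The absence of the twist has a consequence for representations. One-periodic flows of level at most $p-2$ correspond to Fontaine modules (\cite{LSZ2}, and \cite[Theorem 1.1]{LSYZ} in the logarithmic case), and these give crystalline $\mathbb Z_p$-representations \cite{Fa1}. So the coefficient ring $W(\mathbb F_{p^2})$ of \cite[Corollary 1.3]{LSYZ} can be made smaller.

\begin{corollary}
Let $X_K$ be the generic fiber, with the marked points removed, of the curve over $W$ defined by the tower. The flows of Theorem \ref{main} give a crystalline representation $\pi_1(X_K)\to\mathrm{GL}_2(\mathbb Z_p)$.
\end{corollary}

We know of two earlier routes to such liftings for all $p$, $g$ and $r$. Mochizuki \cite{Mo} constructs the moduli stack of indigenous bundles on stable curves, studies the Verschiebung morphism given by $p$-curvature, computes its derivative, and finds an ordinary nilpotent bundle on a totally degenerate curve. In \cite{LSYZ}, the $W_2$-liftings of the curve are embedded as an affine subspace of a space of extensions, and this subspace is intersected with a ``periodic cone''. That proof needs the algebraic structure and dimension of the cone, its relative version over the Jacobian of a degenerating family, the logarithmic Cartier correspondence, and de Rham cohomology on nodal curves. In both routes the object that degenerates is a bundle with connection.

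Here the object that degenerates is a section $s$ of the line bundle $\omega^{(p-1)/2}$, subject to $\Car(s^{p-2})=s$, and none of the constructions just listed is needed. There are as many equations as unknowns, and one exact sequence identifies the invertibility of the Jacobian with ordinariness. That sequence shows, with no computation, that the classical solution on the three-pointed line is nondegenerate. It also shows that the solutions obtained from it by the implicit function theorem give flows that lift. Rank two bundles appear only on the smooth curve, where the Hodge filtration is given by a formula in $s$.

Several ingredients are borrowed. The use of totally degenerate curves, the operator $\psi_s$ of Lemma \ref{ordinary}, and the idea of adjusting $X_{n+1}$ until the filtration lifts come from \cite{Mo} and \cite{LSYZ}. In particular, \S\ref{lifting} is a shortened form of their lifting argument. The section $s$ is Mochizuki's Hasse invariant. In the form $\Car(s^{-2})=1$, our equation is the condition defining a deformation datum in the work of Bouw--Wewers \cite{BW}, which builds on Ihara \cite{Ih}, and Proposition \ref{modp} is a variant of their construction of an indigenous bundle from such a datum. Hoshi described Hasse invariants and their ordinariness by Cartier operators, for $p=3$ in \cite{Ho1} and for general $p$ in \cite{Ho2}. For $p=3$, where our equation is linear, he recently counted the nilpotent ordinary bundles on a general projective curve by explicit computation \cite{Ho3}. What we have not found in the literature is the use of the square system to prove generic existence and ordinariness together, and the choice of signs in \S\ref{td} that removes $\mathscr L_n$.

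For a general deformation theory of periodic flows, see \cite{KYZ}. Xu--Zhu \cite{XZ} attach a $\mathbb C_p$-representation of the geometric fundamental group to \eqref{higgs} on every projective $p$-adic curve of genus at least two. That is a different statement from Theorem \ref{main}.

Apart from the definition of $C_n^{-1}$, which we write out, the proof uses only the classical Cartier operator, standard algebraic geometry, and the theorem of \cite{DM,Kn} that $\Mbar_{g,r}$ is a smooth irreducible Deligne--Mumford stack over $k$ in which $\mathscr M_{g,r}$ is open and dense. We usually omit the marked points from the notation.

\section{Outline of the proof}

Put $m=(p-1)/2$. On a stable pointed curve $(X,D)$, let $\omega$ be the dualizing sheaf twisted by $D$, and let $T=\omega^{-1}$. Powers of sections of line bundles, including vector fields, always mean tensor powers.

On a smooth curve over $k$, the Cartier operator on rational one-forms is given in any local parameter $t$ by
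\begin{equation}\label{cartier}
\Car\Big(\sum_i a_it^i\,\frac{dt}{t}\Big)=\sum_i a_{pi}^{1/p}\,t^i\,\frac{dt}{t}.
\end{equation}
It preserves $\omega$, it satisfies $\Car(f^p\alpha)=f\Car(\alpha)$, and its kernel consists of the exact forms. For a line bundle $M$, we identify the Frobenius pullback of $M$ with $M^p$ and write $d$ for its canonical connection. The rule $e^p\otimes\alpha\mapsto e\otimes\Car(\alpha)$ defines
\[
\Car:M^p\otimes\omega\longrightarrow M\otimes\omega
\]
on regular and on rational sections. Since $m(p-2)=p(m-1)+1$, this operator carries $\omega^{m(p-2)}$ to $\omega^m$. On a nodal curve we apply it to rational sections, one component at a time.

\begin{definition}
A \emph{Hasse section} on a stable pointed curve $X/k$ is a section $s\in H^0(X,\omega^m)$ whose zero scheme is finite, reduced and disjoint from the nodes and marked points, and which satisfies
\begin{equation}\label{eq}
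\Car(s^{p-2})=s .
\end{equation}
It is \emph{ordinary} if the map $J_s:u\mapsto\Car(s^{p-3}u)$ is injective on $H^0(X,\omega^m)$.
\end{definition}

Note that $s^{-2}$ and $s^{-3}u$ are rational sections of $T^p\otimes\omega$. Taking out the factor $s^p$, we see that \eqref{eq} is equivalent to $\Car(s^{-2})=1$, and that $J_s(u)=s\Car(s^{-3}u)$.

The proof of Theorem \ref{main} has two halves.

\begin{theorem}\label{generic}
Let $2g-2+r>0$ with $r$ even. Every curve in some dense open substack of $\mathscr M_{g,r}$ has an ordinary Hasse section.
\end{theorem}

\begin{theorem}\label{lift}
If a smooth hyperbolic curve $(X_1,D_1)$ has an ordinary Hasse section, then the conclusion of Theorem \ref{main} holds for every Higgs bundle \eqref{higgs} on it.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{lift} to the curves of Theorem \ref{generic}.
\end{proof}

Theorem \ref{generic} is proved in \S\ref{degeneration}. Theorem \ref{lift} is proved modulo $p$ in \S\ref{smooth}, and modulo $p^n$ in \S\ref{lifting}.

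We encode $Fil_n$ and $\phi_n$ in a single map. Let $L$ be a square root of $\omega$ on a smooth pointed curve over $W_n$. Let $(H,\nabla)$ be a rank two logarithmic flat bundle with a \emph{volume form}, that is, a horizontal isomorphism $\wedge:\det H\to\sO$. Call an $\sO$-linear map $\iota:L\to H$ \emph{normalized} if
\begin{equation}\label{normalized}
\iota(\ell)\wedge\nabla\iota(\ell)=\ell^2\quad\text{in }\omega
\end{equation}
for all local sections $\ell$ of $L$. Such a map vanishes nowhere, so $Fil=\iota(L)$ is a subbundle. Identify $Fil$ with $L$ by $\iota$, and $H/Fil$ with $L^{-1}$ by $h\mapsto\iota(\cdot)\wedge h$. Then \eqref{normalized} says that these identifications form an isomorphism $\phi$ from $Gr_{Fil}(H,\nabla)$ to \eqref{higgs}. It therefore suffices to construct compatible normalized maps $\iota_n:L_n\to C_n^{-1}(E_n,\theta_n)$, for compatible volume forms.

\section{The case of a smooth curve}\label{smooth}

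In this section $X=X_1$ is a smooth pointed curve over $k$ with $\deg\omega>0$.

\subsection{Primitives and ordinariness}

\begin{lemma}\label{primitive}
Let $Z$ be a reduced effective divisor disjoint from $D$, and let $j\in\{1,2\}$. Let $B_j\subset T^p\otimes\omega((j+1)Z)$ be the subsheaf killed by $\Car$. Then the sequence of abelian sheaves
\[
0\longrightarrow T\xrightarrow{\ \nu\mapsto\nu^p\ }T^p(jZ)\xrightarrow{\ d\ }B_j\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
Trivialize $T$ near a point $x$ with local parameter $t$, so that the assertion concerns functions and one-forms. A rational function killed by $d$ is a $p$-th power, and a $p$-th power with a pole of order at most $j<p$ is regular. This gives exactness in the middle.

A germ of $B_j$ at $x$ equals $df$ for a rational function $f$. After subtracting a polynomial in $t^{-p}$, we may assume that no exponent in the polar part of $f$ is divisible by $p$. If $f$ has a pole of order $e>0$, then $df$ has a pole of order exactly $e+1$. Hence $f$ is regular when $x\notin Z$, even if $x\in D$, and $e\leq j$ when $x\in Z$.
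\end{proof}

\begin{lemma}\label{ordinary}
A Hasse section $s$ on $X$ is ordinary if and only if the map
\[
\psi_s:H^1(X,T)\to H^1(X,T)
\]
induced by $\nu\mapsto s^2\nu^p$ is bijective.
\end{lemma}

\begin{proof}
Use Lemma \ref{primitive} with $Z=\operatorname{div}(s)$ and $j=2$. Multiplication by $s^2$ identifies $T^p(2Z)$ with $T$. Multiplication by $s^3$ identifies $T^p\otimes\omega(3Z)$ with $\omega^m$, and $H^0(X,B_2)$ with $\ker J_s$. As $H^0(X,T)=0$, the long exact sequence reads
\[
0\to\ker J_s\to H^1(X,T)\xrightarrow{\ \psi_s\ }H^1(X,T).
\]
An injective $p$-linear endomorphism of a finite-dimensional $k$-vector space is bijective.
\end{proof}

\subsection{Changing the lifting of the curve}

Now fix a square root $L=L_1$ of $\omega$. Choose a nonempty affine open set $U_1\subset X\setminus D$ which has an \'etale coordinate $t$ and on which $L$ is trivial. Choose an affine neighborhood $U_2$ of the finite set $X\setminus U_1$ on which $L$ is trivial. Put $U_{12}=U_1\cap U_2$ and $\partial=d/dt$.

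A \emph{framed lifting} is a smooth $p$-adic formal lifting $(\mathcal X,\mathcal D)$ of $(X,D)$ over $W$, together with logarithmic Frobenius liftings $\Phi_i$ on the open subschemes $\sU_i$ lifting $U_i$. Thus $\Phi_i$ lifts the absolute Frobenius, is compatible with the Frobenius of $W$, and satisfies $\Phi_i^*\mathcal D=p\mathcal D$. Framed liftings exist, because the obstructions lie in coherent $H^2$ of a curve and coherent $H^1$ of an affine scheme. We write $X_n=\mathcal X\otimes W_n$ and $R=\sO(\sU_1\cap\sU_2)$. Lift $t$ to $\sU_1$ and set
\[
z=\frac{\Phi_1^*t-\Phi_2^*t}{p}\in R .
\]

\begin{lemma}\label{reglue}
Let $n\geq1$ and $\nu\in T(U_{12})$. The two pieces $(\sU_i,\Phi_i)$ can be reglued, without changing $X_n$, so that $z$ modulo $p^n$ is replaced by $z+p^{n-1}\nu(t)^p$.
\end{lemma}

We call this \emph{regluing by $\nu$ at level $n$}.

\begin{proof}
Since $t$ is \'etale, there is a $W$-automorphism $\gamma$ of $R$ with $\gamma\equiv1+p^n\nu$ modulo $p^{n+1}$. Compose the restriction map $\sO(\sU_2)\to R$ with $\gamma$. On $R$ this replaces $\Phi_2^*$ by $\gamma\Phi_2^*\gamma^{-1}$, and
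\[
\gamma\Phi_2^*\gamma^{-1}(t)\equiv\Phi_2^*t+p^n\nu(t^p)-p^n\nu(t)^p\pmod{p^{n+1}}.
\]
The middle term vanishes because $\nu$ is a derivation in characteristic $p$.
\end{proof}

\subsection{Periodicity modulo $p$}

Given a framed lifting, let $\zeta_i\in(T^p\otimes\omega)(U_i)$ be the reduction of $d\Phi_i/p$, and let $\tau\in T^p(U_{12})$ be the reduction of $z\,\partial^{\otimes p}$. If $\Phi_i^*t=t^p+pf_i$, then $\zeta_i=\partial^{\otimes p}\otimes(t^{p-1}dt+df_i)$ on $U_{12}$. Therefore
\begin{equation}\label{zeta}
\Car(\zeta_i)=1,\qquad d\tau=\zeta_1-\zeta_2 .
\end{equation}

We recall the definition of $H_1=C_1^{-1}(E_1,\theta_1)$ with respect to $X_2$, in the form given in \cite{LSZ1} and, with marked points, in \cite{LSYZ}. Over $U_i$ it is the bundle $L^p\oplus L^{-p}$ with the connection
\[
\nabla(x,y)=(dx,\ dy+\zeta_ix).
\]
The first chart is glued to the second by $(x,y)\mapsto(x,y+\tau x)$. The formula $(x,y)\wedge(x',y')=xy'-x'y$ defines a volume form on $H_1$.

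\begin{proposition}\label{modp}
Let $s$ be a Hasse section on $X$. For a suitable framed lifting, there is a normalized map $\iota_1:L\to H_1$ whose first component in both charts is $s:L\to L^p$.
\end{proposition}

\begin{proof}
Start with any framed lifting, and let $Z=\operatorname{div}(s)$. We have $\Car(s^{-2}-\zeta_i)=0$ and $H^1(U_i,T)=0$. So Lemma \ref{primitive} with $j=1$ gives sections $h_i$ of $T^p(Z)$ over $U_i$ with
\[
dh_i=s^{-2}-\zeta_i .
\]
By \eqref{zeta}, $d(h_2-h_1-\tau)=0$. By the same lemma, $h_2-h_1-\tau=\nu^p$ for some $\nu\in T(U_{12})$. Regluing by $\nu$ at level $1$ keeps the $\zeta_i$ and adds $\nu^p$ to $\tau$. We may therefore assume that $h_2=h_1+\tau$.

On $U_i$ define
\[
\iota_1(\ell)=(s\ell,\ h_is\ell).
\]
These maps are regular because $h_is$ is regular, and they glue because $h_2=h_1+\tau$. With $x=s\ell$, we find
\[
\iota_1(\ell)\wedge\nabla\iota_1(\ell)=x\big(d(h_ix)+\zeta_ix\big)-h_ix\,dx=x^2(dh_i+\zeta_i)=\ell^2 .\qedhere
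\]
\end{proof}

\section{Existence by degeneration}\label{degeneration}

We first show that one ordinary Hasse section on one stable curve is enough. We then write one down.

\subsection{The equation over a local base}

\begin{proposition}\label{deform}
If some stable curve of type $(g,r)$ has an ordinary Hasse section, then so does every curve in a dense open substack of $\mathscr M_{g,r}$.
\end{proposition}

\begin{proof}
Let $S\to\Mbar_{g,r}$ be an affine \'etale chart around the given curve, with universal curve $\sY\to S$. On a fiber, $H^1(\omega^m)$ is dual to $H^0(\omega^{1-m}(-D))$. This space is $k$ if $m=1$ and $r=0$, and is zero otherwise. So after shrinking $S$ there is a basis $e_1,\dots,e_q$ of $H^0(\sY,\omega^m)$ over $\sO(S)$ which restricts to a basis on every fiber. We mark base change along the Frobenius of $S$ with a prime.

Away from the nodes we have the $\sO_{\sY'}$-linear relative Cartier operator $F_{\sY/S*}\,\omega\to\omega'$; see \cite[Theorem 7.2]{Ka}. (Linearity extends it to forms with poles along $D$, since $F_{\sY/S}^*D'=pD$.) On a closed fiber it is $\Car$ followed by base change, which raises scalars to the $p$-th power. The scheme $\sY'$ is Cohen--Macaulay, being a nodal curve over a smooth base. Its nodes lie in codimension at least two, since the general fiber is smooth. Hence sections of line bundles on $\sY'$ extend across the nodes. Twisting by $\omega'^{\,m-1}$, we obtain an $\sO(S)$-linear map
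\[
H^0(\sY,\omega^{m(p-2)})\longrightarrow H^0(\sY',\omega'^{\,m})=\bigoplus_j\sO(S)\,e_j' .
\]

This map sends $(\sum x_ie_i)^{p-2}$ to $\sum P_j(x)e_j'$, for polynomials $P_j\in\sO(S)[x_1,\dots,x_q]$. Let $s=\sum x_ie_i$ and $u=\sum y_ie_i$ be sections on the fiber over $b\in S(k)$. The polynomial identity and its derivative in $x$ give
\begin{align*}
\Car(s^{p-2})&=\sum_jP_j(b,x)^{1/p}\,e_j,\\
-2J_s(u)&=\sum_j\Big(\sum_i\frac{\partial P_j}{\partial x_i}(b,x)\,y_i\Big)^{1/p}e_j .
\end{align*}
Thus the solutions of \eqref{eq} are the $k$-points of the subscheme $\mathcal N\subset S\times\mathbb A^q$ defined by the $q$ equations
\[
P_j(x)=x_j^p,\qquad 1\leq j\leq q .
\]
Their Jacobian matrix in $x$ is $(\partial P_j/\partial x_i)$, which is invertible exactly when $J_s$ is injective.

The condition on the zeros of $s$ is open. Indeed, consider the zero scheme of $\sum x_ie_i$ in $\sY\times\mathbb A^q$. Its points that are nodes, marked points, or ramified over $S\times\mathbb A^q$ form a closed set, whose image in $S\times\mathbb A^q$ is closed by properness.

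So the ordinary Hasse sections are the $k$-points of an open subscheme of $\mathcal N$, and this subscheme is \'etale over $S$ by the Jacobian criterion. Its image in $\Mbar_{g,r}$ is open, and it is nonempty by hypothesis. As $\Mbar_{g,r}$ is irreducible, the proposition follows.
\end{proof}

\subsection{The three-pointed line}

At a marked point the residue trivializes $\omega$, so a section of $\omega^m$ has a \emph{value} in $k$ there. On $(\mathbb P^1;0,1,\infty)$ put
\[
\Delta=t(1-t),\qquad A=\sum_{i=0}^m\binom mi^2t^i,\qquad \sigma=A\cdot\Big(\frac{dt}{\Delta}\Big)^m .
\]
Here $A$ is the Deuring polynomial of the Legendre family. The example is classical (compare \cite{BW}), and the argument below for the simplicity of the roots is Igusa's \cite{Ig}.

\begin{lemma}\label{tripod}
The section $\sigma$ is an ordinary Hasse section, with value $1$ at each of the three marked points.
\end{lemma}

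\begin{proof}
The form $dt/\Delta$ generates $\omega$ on $\mathbb A^1$ and has residues $1$ and $-1$ at $0$ and $1$. The form $t\,dt/\Delta$ generates $\omega$ at $\infty$, with residue $1$. We have $A(0)=1$ and $A(1)=\binom{p-1}{m}=(-1)^m$, and $A$ is monic of degree $m$. So $\sigma$ is regular and its three values are $1$.

The identity $(i+1)\binom m{i+1}=(m-i)\binom mi$ and the relation $2m+1=0$ in $k$ give
\[
(\Delta A')'=m^2A .
\]
Let $\lambda$ be a root of $A$, so that $\Delta(\lambda)\neq0$. Its multiplicity $e$ is less than $p$. If $e\geq2$, the left side vanishes to order exactly $e-2$ and the right side to order $e$. Hence $e=1$. Moreover,
\[
\operatorname{res}_\lambda\frac{dt}{\Delta A^2}=-\frac{(\Delta A')'}{\Delta^2A'^{\,3}}(\lambda)=0 .
\]

By \eqref{cartier}, the Cartier operator sends a form with a double pole and no residue to a regular form. As $\sigma^{-2}=(dt/\Delta)^{-p}\otimes dt/(\Delta A^2)$, the function $\Car(\sigma^{-2})$ is regular at the roots of $A$. It is regular at all other points because $\sigma^{-2}$ is. So it is constant, and its value at $0$ is $1$. This proves \eqref{eq}.

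Finally, $H^1(\mathbb P^1,T)=H^1(\mathbb P^1,\sO(-1))=0$, so $\sigma$ is ordinary by Lemma \ref{ordinary}.
\end{proof}

\subsection{A totally degenerate curve}\label{td}

\begin{proof}[Proof of Theorem \ref{generic}]
The number $c=2g-2+r$ is positive and even. Take three-pointed lines $Y_1,\dots,Y_c$ and glue marked points in pairs as follows. Join $Y_i$ to $Y_{i+1}$ for $1\leq i<c$. If $g\geq1$, also join $Y_c$ to $Y_1$, and join $Y_{2i-1}$ to $Y_{2i}$ once more for $1\leq i\leq g-1$. No line is used more than three times. The resulting stable curve $Y$ has $c+g-1$ nodes, so it has genus $g$ and $3c-2(c+g-1)=r$ remaining marked points. Every node joins a line of even index to a line of odd index.

A local section of $\omega$ has opposite residues on the two branches at a node. So a section of $\omega^m$ on $Y$ is a family of sections on the lines whose two values at each node differ by the factor $(-1)^m$. By Lemma \ref{tripod}, the sections $(-1)^{mi}\sigma$ on $Y_i$ therefore define a section $s\in H^0(Y,\omega^m)$.

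Equation \eqref{eq} and the map $J_s$ are unchanged when $s$ is replaced by $-s$. Hence $s$ is a Hasse section. An element of $\ker J_s$ restricts on each line to an element of $\ker J_\sigma=0$, so $s$ is ordinary. Now apply Proposition \ref{deform}.
\end{proof}

\section{Lifting the flow to truncated Witt rings}\label{lifting}

We return to the smooth curve and the charts of \S\ref{smooth}. Let $s$ be an ordinary Hasse section, and let $\iota_1$ be given by Proposition \ref{modp}. As $p$ is odd, a square root of a unit lifts uniquely along a nilpotent thickening. Applying this to transition functions and to local isomorphisms shows that square roots of $\omega$ lift from $X_{n-1}$ to $X_n$, and that isomorphisms between them lift uniquely.

Let $n\geq2$. Suppose that we have a framed lifting and, for $j<n$, compatible square roots $L_j$ on $X_j$, volume forms on $H_j=C_j^{-1}(E_j,\theta_j)$, and normalized maps $\iota_j:L_j\to H_j$. Lift $L_{n-1}$ to a square root $L_n$ on $X_n$. It defines $(E_n,\theta_n)$, and the flow modulo $p^{n-1}$ then defines $H_n=C_n^{-1}(E_n,\theta_n)$. This flat bundle is glued from flat bundles $H^{(i)}$ on the two charts of $X_n$ by an isomorphism $G:H^{(1)}\to H^{(2)}$ over their intersection. We need two facts about it.

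\begin{proposition}\label{transform}\leavevmode
\begin{enumerate}
\item The flat bundle $H_n$ has a volume form, and $(H_n,\nabla,\wedge)$ reduces to $(H_{n-1},\nabla,\wedge)$ chart by chart.
\item Regluing by $\nu$ at level $n$ leaves the $H^{(i)}$ and their volume forms unchanged. It replaces $G$ by $G+p^{n-1}N_\nu$, where $N_\nu(x,y)=(0,\nu^px)$ in the charts of $H_1$.
\end{enumerate}
\end{proposition}

Both facts are read off from the definition of $C_n^{-1}$, which we recall after deducing the theorem.

\begin{proof}[Proof of Theorem \ref{lift}]
We construct $\iota_n$ in the situation above. On each chart, lift $\iota_{n-1}$ to a linear map $\iota^{(i)}:L_n\to H^{(i)}$. The maps $G\iota^{(1)}$ and $\iota^{(2)}$ agree modulo $p^{n-1}$, so
\[
\iota^{(2)}\wedge G\iota^{(1)}=p^{n-1}\xi,\qquad \xi\in L_1^{-2}(U_{12})=T(U_{12}).
\]
Their images are line subbundles, and they coincide if $\xi=0$. We can change $\xi$ in two ways.
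\begin{itemize}
\item Regluing by $\nu$ at level $n$ adds $\iota_1\wedge N_\nu\iota_1=s^2\nu^p$, because the first component of $\iota_1$ is $s$.
\item Adding $p^{n-1}\beta_i$ to $\iota^{(i)}$, for maps $\beta_i:L_1\to H_1$ over $U_i$, adds $\iota_1\wedge\beta_1-\iota_1\wedge\beta_2$. Here $\iota_1\wedge\beta_i$ can be any element of $T(U_i)$, because $\iota_1$ vanishes nowhere and $U_i$ is affine.
\end{itemize}
By Lemma \ref{ordinary}, $\psi_s$ is surjective on $H^1(X_1,T)=T(U_{12})/(T(U_1)+T(U_2))$. So we can arrange that $\xi=0$. This gives a line subbundle $Fil_n\subset H_n$ lifting $Fil_{n-1}$.

The map $Fil_n^{\otimes2}\to\omega$ given by $h\otimes h'\mapsto h\wedge\nabla h'$ is linear. It is an isomorphism, since it is one modulo $p$. Thus $Fil_n$ is a square root of $\omega$ on $X_n$. By \eqref{normalized}, $\iota_{n-1}:L_{n-1}\to Fil_{n-1}$ is an isomorphism of square roots. Its unique lifting $\iota_n:L_n\to Fil_n$ is a normalized map lifting $\iota_{n-1}$.

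This step changes neither $X_n$ nor any data of lower level. Induction on $n$ therefore gives the tower and compatible maps $\iota_n$, hence compatible $Fil_n$ and $\phi_n$.
\end{proof}

It remains to write out $C_n^{-1}$ in our case. The construction is that of \cite[\S4]{LSZ2}, with marked points treated as in \cite[\S5]{LSYZ}. It has two steps.

The first step produces a bundle with $p$-connection on $X_n$. Choose generators $\ell_i$ of $L_n$ on the charts, with $\ell_1=v\ell_2$, and put $\vartheta_i=\ell_i^2\in\omega$. Complete $e_i=\iota_{n-1}(\ell_i)$ to a basis $(e_i,f_i)$ of $H_{n-1}$ with $e_i\wedge f_i=1$. In these bases the transition matrix and the connection matrices of $H_{n-1}$ have the form
\[
\begin{pmatrix}v&w\\0&v^{-1}\end{pmatrix},\qquad
\begin{pmatrix}a_i&b_i\\ \vartheta_i&-a_i\end{pmatrix}.
\]
The entries $w,a_i,b_i$ are given modulo $p^{n-1}$, while $v$ and $\vartheta_i$ are given modulo $p^n$. Formally replacing $e_i$ by $e_i/p$ and $\nabla$ by $p\nabla$ yields
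\[
Q=\begin{pmatrix}v&pw\\0&v^{-1}\end{pmatrix},\qquad
\Theta_i=\begin{pmatrix}pa_i&p^2b_i\\ \vartheta_i&-pa_i\end{pmatrix}.
\]
These matrices are well defined modulo $p^n$. They define the bundle with $p$-connection $(\tilde H,\tilde\nabla)$, which does not depend on $X_{n+1}$ and reduces to $(E_1,\theta_1)$ modulo $p$.

The second step is Frobenius pullback. One sets $H^{(i)}=\Phi_i^*\tilde H$, with connection matrix $(d\Phi_i/p)(\Theta_i)$. The gluing is given by the Taylor formula
\begin{equation}\label{taylor}
G=\Phi_2^*(Q)\sum_{j\geq0}\Phi_2^*(M_j)\,z^j ,
\end{equation}
where $M_j$ expresses the action of the divided operator $\tilde\nabla_\partial^{\,j}/j!$ on the first basis. Explicitly, lift $a_1,b_1,\vartheta_1$ to one-forms over $R$. For the resulting trace-free connection, write $\nabla_\partial^{\,j}(e_1,f_1)=(e_1,f_1)K_j$. Then
\[
M_j=\frac{p^j}{j!}\begin{pmatrix}p&0\\0&1\end{pmatrix}K_j\begin{pmatrix}p&0\\0&1\end{pmatrix}^{-1}.
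\]
Thus $M_0=1$ and $M_1=\Theta_1(\partial)$. For $j\geq2$, each entry of $M_j$ is the corresponding entry of $K_j$ times a multiple of $p^{j-1}/j!$, and this number has $p$-adic valuation at least $(j-1)/2$. So for $j\geq2$ the matrix $M_j$ is divisible by $p$, is independent modulo $p^n$ of the chosen lifts, and tends to zero as $j$ grows. For $n=1$ these formulas give the bundle $H_1$ of \S\ref{smooth}.

\begin{proof}[Proof of Proposition \ref{transform}]
(1) The matrices $\Theta_i$ have trace zero, so the chosen basis defines a volume form on each $H^{(i)}$. It does not depend on the choices, because a change of basis has the same shape as $Q$.

The lifted connection kills $e_1\wedge f_1$, so the Leibniz rule gives
\[
\det\Big(\sum_jK_j\,\epsilon^j/j!\Big)=1\quad\text{in }R[1/p][[\epsilon]].
\]
Apply $\Phi_2^*$ to the coefficients, set $\epsilon=pz$, and conjugate by $\operatorname{diag}(p,1)$. This shows that the sum in \eqref{taylor} has determinant $1$. Since $\det Q=1$, the two volume forms glue. Modulo $p^{n-1}$, all the formulas become those defining $H_{n-1}$ and its volume form.

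(2) Regluing at level $n$ changes neither $(\tilde H,\tilde\nabla)$ nor the pieces $(\sU_i,\Phi_i)$, so it does not change the $H^{(i)}$. It also leaves $\Phi_2^*$ unchanged on $R/p^n$. By Lemma \ref{reglue}, its only effect on \eqref{taylor} is to replace $z$ by $z+p^{n-1}\nu(t)^p$. The terms with $j\geq2$ are unaffected modulo $p^n$, because $p$ divides $M_j$. The term with $j=1$ changes by $p^{n-1}\nu(t)^p$ times the Frobenius pullback of $\theta_1(\partial)$, and this is $p^{n-1}N_\nu$.
\end{proof}

\end{document}
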